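\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\bf Lemma}
\newtheorem{proposition}[theorem]{\indent\bf Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\bf Definition}
\newtheorem{remark}[theorem]{\indent\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}

\title{\uppercase{Periodic Problem for Doubly Nonlinear Evolution Equations without Growth Conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification}. Primary 47J35; Secondary 35B10, 35K55, 35K92.}
\footnotetext{\textit{Key words and phrases}. Doubly nonlinear evolution equation, periodic solution, maximal monotone operator, weak closedness, critical exponent.}
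\endgroup

\begin{abstract}
We study the time-periodic problem for $A(u')+\partial\phi(u)\ni f$ in a separable reflexive Banach space. Koike, \^Otani and Uchida solved it for $A=d\psi$ under two-sided power growth conditions on $\psi$ and $\phi$ and a compact embedding. We remove the growth conditions. If $A$ is any coercive maximal monotone operator defined near the origin and $\phi$ has boundedly compact sublevel sets, then the problem is solvable for every admissible force if and only if $\partial\phi$ is surjective. When $A$ is a subdifferential or has power growth, and $\phi$ is superlinear, compactness can be replaced by the weak closedness of $\partial\phi$. It cannot simply be deleted: we construct smooth, strongly convex $\psi,\phi$ on a Hilbert space and a smooth force for which there is no periodic solution. For $\alpha(\partial_tu)-\Delta_mu\ni f$ we determine the exact range of exponents, and we treat bounded forces with no restriction on the growth of $\alpha$.
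\end{abstract}

\section{Introduction}

Let $V$ be a separable reflexive real Banach space with dual $V^*$, and let $T>0$. The subject of this paper is the problem
\begin{equation*}
\text{(AP)}\quad
\begin{cases}
~A(u'(t))+\partial\phi(u(t))\ni f(t), & t\in(0,T)\ \text{ in }V^*,\\
~u(0)=u(T).
\end{cases}
\end{equation*}
Here $A$ is a maximal monotone operator from $V$ to $V^*$, and $\phi$ is a proper lower semi-continuous (l.s.c.) convex functional on $V$. The model we have in mind is
\begin{equation}\label{model}
\alpha(\partial_tu)-\nabla\cdot(|\nabla u|^{m-2}\nabla u)\ni f,
\end{equation}
where $\alpha$ is a maximal monotone graph in $\R$.

The study of the Cauchy problem goes back to Barbu \cite{Bar0}. Colli--Visintin \cite{CV} and Colli \cite{C} solved it for operators $A$ with two-sided power growth, and Akagi--Stefanelli \cite{ASC} gave a variational approach. When $A$ is a subdifferential, power growth has been relaxed by Mielke--Rossi--Savar\'e \cite{MRS}, Akagi--Schimperna \cite{ASch}, Ruf \cite{Ruf} and Pinzi--Riva--Savar\'e \cite{PRS}. The last two works admit dissipation potentials that take the value $+\infty$.

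Much less is known about (AP). If $A$ is the identity of a Hilbert space, the flow is contractive and periodic solutions can be found without compactness (Br\'ezis \cite{Bre}, Haraux \cite{Har}). For nonlinear $A$, even uniqueness for the Cauchy problem can fail. Akagi--Stefanelli \cite{ASP} solved (AP) in Hilbert spaces for $A$ of linear growth. The most general result in Banach spaces known to us is that of Koike--\^Otani--Uchida \cite{KOU}. They assume that $V$ and $V^*$ are uniformly convex, that a reflexive space $X$ is densely and compactly embedded in $V$, that $A=d\psi$ is the G\^ateaux differential of a convex functional, and that for some $p,m\in(1,\infty)$
\begin{gather}
|v|_V^p\le C(\psi(v)+1),\qquad |u|_X^m\le C(\phi(u)+1),\label{lower}\\
|d\psi(v)|_{V^*}^{p'}\le C(|v|_V^p+1),\qquad |\eta|_{X^*}^{m'}\le C(|u|_X^m+1)\quad(\eta\in\partial_X\phi(u)).\label{upper}
\end{gather}
They then obtain a solution for every $f\in L^{p'}(0,T;V^*)$.

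Our purpose is to determine which of these hypotheses are needed. We show that \eqref{upper}, the uniform convexity and the potential $\psi$ can all be discarded, and that \eqref{lower} can be weakened to coercivity of $A$ and surjectivity of $\partial\phi$. The last condition is also necessary. When it fails, we give a criterion of Landesman--Lazer type. The situation is different for compactness. For a large class of operators $A$ it can be replaced by the weak closedness of $\partial\phi$, but the theorem of \cite{KOU} becomes false if compactness is just omitted.

Section 2 states these results and Section 3 proves the positive ones. Section 4 contains the counterexample. Section 5 treats \eqref{model}, where the subcriticality condition of \cite{KOU} is replaced by the optimal one.

In place of the elliptic regularization of \cite{KOU}, we discretize time and take the section $\eta\in\partial\phi(u)$, restricted to a finite-dimensional space, as the unknown. In this variable the equation is of the type studied by Alt--Luckhaus \cite{AL}, and the scheme resembles theirs. Its advantage here is that neither $A$ nor $\partial\phi$ is perturbed. Only $L^1$ bounds are available, so the usual chain rule does not apply. We pass to the limit in the biting sense, in the spirit of \cite{MRS,Ruf}. We then identify $A$ by the convexification of Fitzpatrick \cite{Fit} (see \cite{RRS} for its use in doubly nonlinear equations), combined with one-sided difference quotients of the energy.

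\section{Main Results}

\subsection{Preliminary}

We write $|\cdot|$ for norms and $\la\cdot,\cdot\ra$ for duality pairings, and we identify operators with their graphs. We use the following facts about a maximal monotone operator in a reflexive space (see \cite[Chapter 2]{Bar}). Its values are closed and convex. Its graph is sequentially closed when one component converges strongly and the other weakly. It is locally bounded at interior points of its domain, and it is surjective if it is coercive.

We call $\phi$ \emph{superlinear} if $\phi(u)/|u|\to\infty$ as $|u|\to\infty$. In that case $\phi$ is bounded below, $\partial\phi$ is surjective, and $(\partial\phi)^{-1}$ is bounded on bounded sets. The recession function
\[
\phi^\infty(\theta):=\sup_{t>0}\frac{\phi(z+t\theta)-\phi(z)}{t}
\]
does not depend on $z\in D(\phi)$, and
\begin{equation}\label{rec}
\la\eta,\theta\ra\le\phi^\infty(\theta)\qquad\text{for all }\eta\in R(\partial\phi),\ \theta\in V.
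\end{equation}

The following chain rule (\cite[Lemma 4.1]{C}) is needed only in Remark \ref{compare} and Section 5.

\begin{proposition}\label{chain}
Let $1<p<\infty$, $u\in W^{1,p}(0,T;V)$, $\eta\in L^{p'}(0,T;V^*)$ and $\eta(t)\in\partial\phi(u(t))$ a.e. Then $\phi(u(\cdot))$ is absolutely continuous on $[0,T]$, with derivative $\la\eta,u'\ra$.
\end{proposition}

Our main compactness tool is the next proposition.

\begin{proposition}\label{bite}
Let $E$ be a reflexive Banach space and let $\{z_n\}$ be bounded in $L^1(0,T;E)$. There are a subsequence (not relabeled), $z\in L^1(0,T;E)$ and increasing measurable sets $G_j\subset(0,T)$ with $|G_j|\to T$ such that:
\begin{itemize}
\item[\rm(a)] for each $j$, $z_n\wk z$ in $L^1(G_j;E)$ and $\{|z_n|\}$ is uniformly integrable on $G_j$;
\item[\rm(b)] for a.e.\ $t$, the set $\Lambda(t)$ of weak limits of subsequences of $\{z_n(t)\}$ is non-empty, and $z(t)$ belongs to its closed convex hull.
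\end{itemize}
\end{proposition}

Part (a) is the biting lemma for reflexive spaces (Ball--Murat \cite{BM}), applied to $(z_n,|z_n|)$. Part (b) is a lower closure property of a known type (cf.\ \cite{BH}); we prove it in the Appendix.

\subsection{Assumptions}

Our standing assumptions are the following.
\begin{itemize}
\item[(A.0)] $V\ne\{0\}$ is a separable reflexive real Banach space, and $\phi:V\to(-\infty,+\infty]$ is proper, l.s.c.\ and convex.
\item[(A.1)] $A:V\to2^{V^*}$ is maximal monotone, $0\in\operatorname{int}D(A)$, and
\begin{equation}\label{rho}
\rho(r):=\sup\{\,r|v|-\la\xi,v\ra\,;\ [v,\xi]\in A\,\}<\infty\qquad\text{for all }r\ge0.
\end{equation}
\end{itemize}
Condition \eqref{rho} is ordinary coercivity: $\la\xi,v\ra/|v|\to\infty$ as $|v|\to\infty$ with $[v,\xi]\in A$. The function $\rho$ is non-negative, non-decreasing and convex. We also use one of two alternative conditions.
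\begin{itemize}
\item[(C)] For every $R>0$, the set $\{u\in V;\ |u|\le R,\ \phi(u)\le R\}$ is compact.
\item[(W)] $\partial\phi$ is weakly closed: if $[u_n,\eta_n]\in\partial\phi$, $u_n\wk u$ and $\eta_n\wk\eta$, then $[u,\eta]\in\partial\phi$. Moreover, there are $C_1,C_2\ge0$ such that
\begin{equation}\label{S}
\la\xi,w\ra\le C_1\big(\la\xi,v\ra+\la\zeta,w\ra\big)+C_2\qquad\text{for all }[v,\xi],[w,\zeta]\in A.
\end{equation}
\end{itemize}

\begin{remark}
Inequality \eqref{S} is a weak form of angle-boundedness (cf.\ \cite{BrH}). It holds for every subdifferential $A=\partial\psi$ satisfying (A.1). Indeed, $\psi$ has a minimum because $A$ is surjective, and
\[
\la\xi,w\ra\le\la\xi,v\ra+\psi(w)-\psi(v)\le\la\xi,v\ra+\la\zeta,w\ra+\psi(0)-\min\psi .
\]
By Young's inequality, it also holds for every $A$ with $c|v|^p-C\le\la\xi,v\ra$ and $|\xi|^{p'}\le C(|v|^p+1)$ on its graph, where $c>0$ and $1<p<\infty$.
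\end{remark}

A force $f\in L^1(0,T;V^*)$ is called \emph{admissible} if $\rho(\lambda|f(\cdot)|)\in L^1(0,T)$ for some $\lambda>1$. Bounded forces are always admissible. If $\la\xi,v\ra\ge c|v|^p-C$ on $A$, then $\rho(r)\le C(r^{p'}+1)$, so every $f\in L^{p'}(0,T;V^*)$ is admissible.

\begin{definition}\label{sol}
Let $f$ be admissible. A \emph{solution} of (AP) is a function $u\in W^{1,1}(0,T;V)$ with $u(0)=u(T)$ for which there are $\xi,\eta\in L^1(0,T;V^*)$ such that
\[
\xi(t)\in A(u'(t)),\quad\eta(t)\in\partial\phi(u(t)),\quad\xi(t)+\eta(t)=f(t)\quad\text{a.e.},
\]
$\la\xi,u'\ra\in L^1(0,T)$, and
\begin{equation}\label{energy}
\int_0^T\la\xi,u'\ra\,dt\le\int_0^T\la f,u'\ra\,dt .
\end{equation}
\end{definition}
The right-hand side of \eqref{energy} is finite by \eqref{rho}.

\subsection{Statements of Main Results}

\begin{theorem}\label{T1}
Assume {\rm(A.0)}, {\rm(A.1)} and either {\rm(C)} or {\rm(W)}. If $\phi$ is superlinear, then for every admissible $f$, {\rm(AP)} has a solution $u$ such that $\phi(u(\cdot))$ is bounded on $[0,T]$.
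\end{theorem}

Under (C), the hypothesis on $\phi$ is the best possible.

\begin{theorem}\label{T2}
Assume {\rm(A.0)}, {\rm(A.1)} and {\rm(C)}. The following are equivalent:
\begin{itemize}
\item[\rm(i)] {\rm(AP)} has a solution for every admissible $f$;
\item[\rm(ii)] {\rm(AP)} has a solution for every constant $f$;
\item[\rm(iii)] $R(\partial\phi)=V^*$;
\item[\rm(iv)] $\phi$ is superlinear.
\end{itemize}
\end{theorem}

For non-surjective $\partial\phi$, let $\mathcal M(f)$ be the set of all means $T^{-1}\int_0^T(f-\xi)\,dt$, where $v\in L^1(0,T;V)$ and $\xi\in L^1(0,T;V^*)$ satisfy
\begin{equation}\label{pairs}
\xi\in A(v)\text{ a.e.},\quad\la\xi,v\ra\in L^1(0,T),\quad\int_0^Tv\,dt=0,\quad\int_0^T\la\xi-f,v\ra\,dt\le0 .
\end{equation}
This set is non-empty, bounded (Lemma \ref{basic}) and independent of $\phi$.

\begin{theorem}\label{T3}
Assume {\rm(A.0)}, {\rm(A.1)} and {\rm(C)}, and let $f$ be admissible. Then {\rm(AP)} has a solution provided that
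\begin{equation}\label{LL}
\sup_{g\in\mathcal M(f)}\la g,\theta\ra<\phi^\infty(\theta)\qquad\text{for all }\theta\ne0 .
\end{equation}
\end{theorem}

If $A$ is linear, $\mathcal M(f)$ consists of the mean of $f$ alone, and by \eqref{rec} the non-strict version of \eqref{LL} is necessary. For the identity of a Hilbert space this corresponds to Haraux's criterion \cite{Har}, which needs no compactness. In general, however, coercivity alone does not produce periodic solutions.

\begin{theorem}\label{T4}
For every $T>0$ there are a separable Hilbert space $V$, functionals $\psi,\phi\in C^\infty(V)$ with
\[
cI\le\psi''(u)\le CI,\qquad cI\le\phi''(u)\le CI\qquad\text{for all }u\in V
\]
for some $c,C>0$, and a $T$-periodic $f\in C^\infty(\R;V)$, such that no $u\in W^{1,1}(0,T;V)$ with $u(0)=u(T)$ satisfies $d\psi(u')+d\phi(u)=f$ a.e.
\end{theorem}

After adding constants, these functionals satisfy \eqref{lower} and \eqref{upper} with $X=V$ and $p=m=2$. Thus compactness cannot be dropped from the theorem of \cite{KOU}, nor weak closedness from (W), even when the Cauchy problem is a globally well-posed ordinary differential equation.

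\begin{remark}\label{compare}
i) Let $X$ be compactly embedded in $V$, let $A=\partial\psi$ with $\psi$ l.s.c., convex and finite near $0$, and assume only \eqref{lower}. Then (A.1) and (C) hold and $\phi$ is superlinear. For every $f\in L^{p'}(0,T;V^*)$, Theorem \ref{T1} gives a solution in $W^{1,p}(0,T;V)$ that is bounded in $X$. If the first inequality of \eqref{upper} also holds, then $\xi,\eta\in L^{p'}(0,T;V^*)$, and $\phi(u(\cdot))$ is absolutely continuous by Proposition \ref{chain}. This recovers the main theorem of \cite{KOU}, in whose setting $V$ is automatically separable.

ii) The conditions in (A.1) cannot be omitted, even for $\phi(u)=|u|^2/2$ in finite dimensions. If $V=\R$ and $A=\partial|\cdot|$, then $|f-u|\le1$, so a force with a jump of size $3$ admits no solution. If $V=\mathbb C$ and $Av=iv$, then $A$ is bijective but $iu'+u=e^{it}$ has no $2\pi$-periodic solution. If $V=\R^2$ and $A$ is the normal cone to the closed unit disc centered at $(0,1)$, then $A$ is coercive and $0\in D(A)$. Periodicity forces $u'=0$, so the first component of $f$ has to be constant.

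iii) We do not know whether \eqref{S} can be removed from (W), nor whether equality can always be achieved in \eqref{energy} under (C).
\end{remark}

\section{Proofs of Main Results}

\subsection{Scheme of Proofs}

Theorem \ref{T1} is proved in Steps 1--3.
\begin{itemize}
\item[\bf Step 1] We solve a finite-dimensional periodic problem and estimate its solutions.
\item[\bf Step 2] We pass to the limit and identify $\partial\phi$.
\item[\bf Step 3] We identify $A$, separately under (C) and under (W).
\item[\bf Step 4] We deduce Theorems \ref{T2} and \ref{T3}.
\end{itemize}
All the estimates come from one inequality.

\begin{lemma}\label{basic}
Let $\lambda>1$. There are $c_0,C_0>0$, depending only on $A$ and $\lambda$, such that for all $[v,\xi]\in A$ and $g\in V^*$,
\[
c_0\big(|\la\xi,v\ra|+|v|+|\xi|+|g||v|\big)\le\la\xi-g,v\ra+C_0\big(1+\rho(\lambda|g|)\big).
\]
\end{lemma}

\begin{proof}
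Put $e=\la\xi,v\ra$. By \eqref{rho},
\[
|e|\le e+2\rho(0),\qquad|v|\le e+\rho(1),\qquad\lambda|g||v|\le e+\rho(\lambda|g|).
\]
By local boundedness at $0$, there are $\delta,M>0$ such that $A(w)$ contains some $\zeta$ with $|\zeta|\le M$ whenever $|w|\le\delta$. Monotonicity gives $\la\xi,w\ra\le e+M(|v|+\delta)$ for these $w$, so $\delta|\xi|\le e+M(|v|+\delta)$. Hence the sum on the left of the asserted inequality is at most $C'e+C''(1+\rho(\lambda|g|))$ with $C',C''>0$. It remains to note that $\la\xi-g,v\ra\ge(1-\lambda^{-1})e-\lambda^{-1}\rho(\lambda|g|)$.
\end{proof}

\subsection{Step 1 (Approximate Problem)}

Fix $\lambda>1$ such that $\beta:=\rho(\lambda|f(\cdot)|)\in L^1(0,T)$. Choose finite-dimensional subspaces $\{0\}\ne W_1\subset W_2\subset\cdots$ of $V^*$ with dense union. For given $n$, put $N=2^n$, $\tau=T/N$ and $I_k=((k-1)\tau,k\tau]$. Let $f^k$ and $\beta^k$ be the means of $f$ and $\beta$ over $I_k$. Jensen's inequality gives $\rho(\lambda|f^k|)\le\beta^k$. We look for $\eta^k\in W_n$ and $u^k,v^k\in V$ ($k=1,\dots,N$) such that, with $u^0:=u^N$,
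\begin{equation*}
\text{(AP)}_n\quad
\begin{cases}
~\eta^k\in\partial\phi(u^k),\qquad\xi^k:=f^k-\eta^k\in A(v^k),\\
~\la\omega,u^k-u^{k-1}-\tau v^k\ra=0\quad\text{for all }\omega\in W_n .
\end{cases}
\end{equation*}

\begin{lemma}
{\rm(AP)}$_n$ has a solution.
\end{lemma}

\begin{proof}
Give $Y:=(W_n)^N$ a Euclidean norm. For $\eta=(\eta^k)\in Y$, let $\Pi(\eta)\subset Y^*$ be the set of all functionals
\[
(\omega^k)\mapsto\sum_k\la\omega^k,u^k-u^{k-1}-\tau v^k\ra,\qquad u^k\in(\partial\phi)^{-1}(\eta^k),\quad v^k\in A^{-1}(f^k-\eta^k).
\]
The maximal monotone operators $(\partial\phi)^{-1}$ and $A^{-1}$ are everywhere defined and bounded on bounded sets. So $\Pi$ has non-empty convex values and closed graph, and it is bounded on bounded sets. Moreover,
\[
\sum_k\la\eta^k,u^k-u^{k-1}\ra\ge\sum_k\big(\phi(u^k)-\phi(u^{k-1})\big)=0 .
\]
By Lemma \ref{basic}, every $g\in\Pi(\eta)$ therefore satisfies
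\[
\la g,\eta\ra\ge\tau\sum_k\la\xi^k-f^k,v^k\ra\ge\tau\sum_k\big(c_0|f^k-\eta^k|-C_0(1+\beta^k)\big).
\]
This is positive on the boundary of a closed ball $B\subset Y$ centered at $0$, of large radius $R$. Let $B'$ be a closed ball containing $\Pi(B)$. By Kakutani's fixed point theorem, the map
\[
(\eta,g)\mapsto\{\omega\in B;\ \la g,\omega\ra=-R|g|\}\times\Pi(\eta)
\]
has a fixed point $(\eta,g)$ in $B\times B'$. If $g\ne0$, then $|\eta|=R$ and $\la g,\eta\ra<0$, which is impossible. Thus $0\in\Pi(\eta)$.
\end{proof}

Let $u_n,v_n,\xi_n,\eta_n,f_n,\beta_n$ be the step functions equal to $u^k,v^k,\xi^k,\eta^k,f^k,\beta^k$ on $I_k$, with $u_n(0):=u^0$. Then $f_n\to f$ and $\beta_n\to\beta$, both a.e.\ and in $L^1$. Put
\[
e_n:=\la\xi_n,v_n\ra,\qquad\sigma_n:=e_n-\la f_n,v_n\ra=-\la\eta_n,v_n\ra,
\]
and let $t_n$ denote the smallest grid point that is not less than $t$. Since $\eta^k\in W_n$,
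\begin{equation}\label{onestep}
\phi(u^k)-\phi(u^{k-1})\le\la\eta^k,u^k-u^{k-1}\ra=\tau\la\eta^k,v^k\ra .
\end{equation}
Summation yields
\begin{equation}\label{disc}
\int_{s_n}^{t_n}\sigma_n\le\phi(u_n(s))-\phi(u_n(t))\qquad(0\le s<t\le T).
\end{equation}
In particular $\int_0^T\sigma_n\le0$. Below, $C$ is independent of $n$. Lemma \ref{basic} gives
\begin{equation}\label{L1}
\int_0^T\big(|e_n|+|\sigma_n|+|v_n|+|\xi_n|+|\eta_n|\big)\,dt\le C,\qquad\sigma_n\ge-C_0(1+\beta_n).
\end{equation}
For measurable $G\subset(0,T)$ and $r>0$, \eqref{rho} gives $r\int_G|v_n|\le C+\rho(r)|G|$. Hence $\{|v_n|\}$ is uniformly integrable on $(0,T)$.

By \eqref{L1}, $|\eta^k|\le C$ for at least one $k$. Superlinearity then bounds $|u^k|$ and $\phi(u^k)$ for this $k$. Adding \eqref{onestep} cyclically from $k$, we get $\phi(u^j)\le\phi(u^k)+\int_0^T|\sigma_n|$ for every $j$. Using superlinearity again, we obtain
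\begin{equation}\label{sup}
\sup_{0\le t\le T}\big(|u_n(t)|+|\phi(u_n(t))|\big)\le C .
\end{equation}

\subsection{Step 2 (Passage to the Limit)}

Apply Proposition \ref{bite} to $z_n=(v_n,\xi_n,e_n,\sigma_n)$ and denote the limit by $(v,\xi,e,\sigma)$. We may assume that $u_n(0)\wk u_0$. Put
\[
u(t):=u_0+\int_0^tv,\qquad\eta:=f-\xi .
\]
By uniform integrability and (a), $\int_0^{t_n}v_n\wk\int_0^tv$ for every $t$. For $\omega\in W_j$ and $n\ge j$, (AP)$_n$ gives $\la\omega,u_n(t)-u_n(0)\ra=\int_0^{t_n}\la\omega,v_n\ra$. Together with \eqref{sup}, this shows that
\begin{equation}\label{conv}
u_n(t)\wk u(t)\qquad\text{for every }t\in[0,T].
\end{equation}
Thus $u(0)=u(T)$ and $\phi(u(\cdot))$ is bounded. Under (C), the convergence in \eqref{conv} is strong.

Let $\mathcal K$ be the closed convex hull of $\{(w,\zeta,\la\zeta,w\ra);\ [w,\zeta]\in A\}$ in $V\times V^*\times\R$. Fix $t$ with $f_n(t)\to f(t)$. Every $(\hat v,\hat\xi,\hat e,\hat\sigma)\in\Lambda(t)$ satisfies
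\[
f(t)-\hat\xi\in\partial\phi(u(t)),\qquad(\hat v,\hat\xi,\hat e)\in\mathcal K,\qquad\hat\sigma=\hat e-\la f(t),\hat v\ra .
\]
The first relation follows from \eqref{conv} and either (C) or (W). These three conditions define a closed convex set, so (b) gives
\begin{equation}\label{limit}
\eta(t)\in\partial\phi(u(t)),\qquad(v(t),\xi(t),e(t))\in\mathcal K,\qquad\sigma(t)=e(t)-\la f(t),v(t)\ra\quad\text{a.e.}
\end{equation}

The functions $\sigma_n+C_0(1+\beta_n)$ are non-negative. We restrict their integrals to $G_j$, use (a), and let $j\to\infty$. This gives
\begin{equation}\label{fatou}
\int_s^t\sigma\le\liminf_{n\to\infty}\int_{s_n}^{t_n}\sigma_n\qquad(0\le s<t\le T).
\end{equation}
In particular $\int_0^T\sigma\le0$.

\subsection{Step 3 (Proof of Theorem \ref{T1})}

By monotonicity and convexity, every $(\hat v,\hat\xi,\hat e)\in\mathcal K$ satisfies
\[
\hat e\ge\la\hat\xi,w\ra+\la\zeta,\hat v-w\ra\qquad\text{for all }[w,\zeta]\in A .
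\]
If $\hat e\le\la\hat\xi,\hat v\ra$, maximality gives $[\hat v,\hat\xi]\in A$, and then the choice $[w,\zeta]=[\hat v,\hat\xi]$ gives $\hat e=\la\hat\xi,\hat v\ra$. In particular $\hat e\ge\la\hat\xi,\hat v\ra$ throughout $\mathcal K$. By \eqref{limit}, therefore,
\begin{equation}\label{gap}
\sigma+\la\eta,v\ra=e-\la\xi,v\ra\ge0\quad\text{a.e.}
\end{equation}
It suffices to prove that this quantity vanishes a.e. Indeed, then $\xi\in A(u')$ a.e.\ and $\la\xi,u'\ra=e\in L^1(0,T)$, while $\int_0^T\sigma\le0$ becomes \eqref{energy}.

\medskip
\emph{Case} (C). Let $s\in(0,T)$ be a Lebesgue point of $\sigma$ and $v$ such that $\eta(s)\in\partial\phi(u(s))$ and $\{\eta_n(s)\}$ has a bounded subsequence. Almost every $s$ has these properties. Along that subsequence, the strong convergence of $u_n(s)$ gives
\[
\phi(u_n(s))\le\phi(u(s))+\la\eta_n(s),u_n(s)-u(s)\ra\to\phi(u(s)).
\]
By \eqref{fatou}, \eqref{disc} and lower semi-continuity, for every $t>s$,
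\[
\int_s^t\sigma\le\phi(u(s))-\phi(u(t))\le-\la\eta(s),u(t)-u(s)\ra .
\]
Divide by $t-s$ and let $t\downarrow s$. We get $\sigma(s)+\la\eta(s),v(s)\ra\le0$, as required.

\medskip
\emph{Case} (W). Inequality \eqref{S} is affine in each of the triples $(v,\xi,\la\xi,v\ra)$ and $(w,\zeta,\la\zeta,w\ra)$ separately, so it extends to $\mathcal K\times\mathcal K$. Likewise $r|\hat v|\le\hat e+\rho(r)$ on $\mathcal K$ for all $r\ge0$. Hence, for $s,t$ outside a null set,
\[
\la\xi(t),v(s)\ra\le C_1(e(t)+e(s))+C_2,\qquad|f(t)||v(s)|\le e(s)+\beta(t).
\]
With $b:=(C_1+1)|e|+C_2+\beta\in L^1(0,T)$, it follows that
\begin{equation}\label{cross}
\la\eta(t),v(s)\ra+b(t)+b(s)\ge0 .
\end{equation}
Extend all functions periodically, and write $v^h(t)$ and $b^h(t)$ for the means of $v$ and $b$ over $(t,t+h)$. By \eqref{cross}, $\la\eta,v^h\ra+b+b^h\ge0$ a.e. On the other hand,
\[
h\la\eta(t),v^h(t)\ra\le\phi(u(t+h))-\phi(u(t)),
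\]
and the right-hand side has integral zero over a period. Fatou's lemma as $h\downarrow0$ gives
\[
\int_0^T\big(\la\eta,v\ra+2b\big)\,dt\le2\int_0^Tb\,dt .
\]
Thus $\la\eta,v\ra$ is integrable with non-positive integral. Since also $\int_0^T\sigma\le0$, the non-negative function in \eqref{gap} vanishes a.e. \qed

\subsection{Step 4 (Proofs of Theorems \ref{T2} and \ref{T3})}

\begin{lemma}\label{direction}
Assume {\rm(C)}. Let $|z_n|\to\infty$ and $\phi(z_n)\le C+\la g_n,z_n\ra$, where $\{g_n\}$ is bounded in $V^*$. Then there is $\theta$ with $|\theta|=1$ and $\phi^\infty(\theta)\le\sup_n\la g_n,\theta\ra$.
\end{lemma}

\begin{proof}
Fix $z\in D(\phi)$ and put $\theta_n=(z_n-z)/|z_n-z|$. For each $t>0$, convexity gives
\[
\phi(z+t\theta_n)-\phi(z)\le t\la g_n,\theta_n\ra+o(1)\qquad(n\to\infty).
\]
Taking $t=1$ and using (C), we find a subsequence of $\{\theta_n\}$ that converges strongly to some $\theta$. The claim follows by lower semi-continuity.
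\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{T2}]
Theorem \ref{T1} gives (iv)$\Rightarrow$(i). The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are clear, and stationary solutions give (iii)$\Rightarrow$(ii).

Suppose that (ii) holds and (iv) fails. Then $\phi(z_n)\le C|z_n|$ for some sequence with $|z_n|\to\infty$. Choose $g_n$ with $|g_n|=C$ and $\la g_n,z_n\ra=C|z_n|$. Lemma \ref{direction} gives a unit vector $\theta$ with $\phi^\infty(\theta)<\infty$. For a constant force $f$, \eqref{energy} reads $\int_0^T\la\xi,u'\ra\le0$. Lemma \ref{basic} with $g=0$ then gives $\int_0^T|\xi|\le C'T$, with $C'$ independent of $f$. By \eqref{rec}, $\la f,\theta\ra\le C'+\phi^\infty(\theta)$ for every $f\in V^*$, which is absurd.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{T3}]
Fix $z\in D(\phi)$. For $R>|z|$, let $\phi_R$ be $\phi$ plus the indicator function of $\{|u|\le R\}$. It is superlinear and satisfies (C), so Theorem \ref{T1} gives a solution $u_R$ for $\phi_R$, with sections $\xi_R,\eta_R$. The pair $(u_R',\xi_R)$ satisfies \eqref{pairs}. Hence the mean $g_R$ of $\eta_R$ belongs to $\mathcal M(f)$, and by Lemma \ref{basic}, $\int_0^T(|u_R'|+|\eta_R|)\le C$ independently of $R$. If $z_R$ is the mean of $u_R$, then $|u_R(t)-z_R|\le C$, and Jensen's inequality gives
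\[
\phi(z_R)\le\phi(z)+\frac1T\int_0^T\la\eta_R,u_R-z\ra\,dt\le C+\la g_R,z_R\ra .
\]
By Lemma \ref{direction} and \eqref{LL}, $\{z_R\}$ is bounded. So $\max_t|u_R(t)|<R$ for large $R$. Then $\partial\phi_R(u_R(t))=\partial\phi(u_R(t))$, and $u_R$ solves (AP).
\end{proof}

\section{Nonexistence without Compactness}

We prove Theorem \ref{T4}. It is enough to treat $T=2\pi$, since the substitution $\psi(v)\to c^{-1}\psi(cv)$ rescales time. Two scalar components will act as clocks and drive a continuum of planar linear systems through a resonance. The force on these systems is switched off when their total amplitude is large. This last device is modeled on Kakutani's fixed-point-free map of the Hilbert ball \cite{Kak}.

\subsection{Construction}

Let $H=L^2(0,1;\R^2)$. Let $D,S$ be bounded self-adjoint operators on $H$ with $D\ge I$ and $|(Sy,y)|\le\frac12(Dy,y)$. For $(r,y)\in\R\times H$ put
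\begin{gather*}
P=1+\tfrac12r^2+\tfrac12(Dy,y),\qquad L=r+\tfrac12(Sy,y),\\
\Phi=\sqrt{P^2+L^2},\qquad a=P/\Phi,\qquad b=L/\Phi .
\end{gather*}
Since $|L|<P$, we have $|b|<a$ and $1/\sqrt2<a\le1$. Differentiation gives
\[
\nabla_y\Phi=(aD+bS)y,\qquad
\Phi''=\operatorname{diag}(a,\,aD+bS)+\Phi^{-1}(a\nabla L-b\nabla P)^{\otimes2}.
\]
Here $aD+bS\ge\frac a2D\ge\frac13I$ and $|\nabla P|^2+|\nabla L|^2\le CP$. Hence $\frac13I\le\Phi''\le CI$, and $a,b$ are Lipschitz continuous. The restrictions $\Phi_0,a_0,b_0$ of $\Phi,a,b$ to $y=0$ do not depend on $D,S$. The first two are even functions of $r$, and the third is odd. Put
\[
\kappa=\int_0^{2\pi}a_0(\sin t)^2dt,\qquad
\mu=4\kappa\Big/\int_0^{2\pi}b_0(\sin t)^2dt>4,\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Let $s\in(0,1)$ denote the variable of $H$. Let $\Phi_1,\Phi_2$ be the functionals associated with the multiplication operators
\[
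D_1=I,\quad S_1=\tfrac s2J,\qquad\qquad D_2=\operatorname{diag}(1,4\mu^2),\quad S_2=-\mu J .
\]
Both pairs satisfy the required inequalities.

Let $g\in H$ be the constant function $(1,0)$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[4,\infty)$, and let $\hat\chi(r)=\int_0^r\chi$. For $0<\ve\le1$, define on $V=\R\times\R\times H$
\begin{align*}
\phi(x_1,x_2,y)&=\Phi_1(x_1,y)+\tfrac12x_2^2+\tfrac12\ve^3\hat\chi\big(|g+y/\ve|^2\big),\\
\Psi(\xi_1,\xi_2,\zeta)&=\tfrac12\xi_1^2+\Phi_2(\xi_2,\sqrt\ve\,\zeta).
\end{align*}
Both are smooth, with Hessians bounded above and below by positive multiples of $I$. The same holds for the convex conjugate $\psi:=\Psi^*$, because $d\psi=(d\Psi)^{-1}$. Finally, put
\[
F(t)=\cos t+\Phi_0'(\sin t),\qquad f(t)=\Big(F(t),\ \int_0^tF,\ \ve^2g\Big).
\]
Since $F$ has mean zero, $f$ is smooth and $2\pi$-periodic.

\subsection{Proof of Theorem \ref{T4}}

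Suppose that $u=(x_1,x_2,y)$ is a periodic solution. We derive a contradiction for small $\ve$. The constants $C$ below do not depend on $\ve$ or $u$.

The equation reads $u'=d\Psi(f-d\phi(u))$, so $u$ extends to a periodic $C^1$ function on $\R$. Write $f-d\phi(u)=(\xi_1,\xi_2,\zeta)$; in particular $\xi_2=\int_0^tF-x_2$. Then
\begin{gather}
x_1'=F-\partial_r\Phi_1(x_1,y),\qquad\xi_2'=F-\partial_r\Phi_2(\xi_2,\sqrt\ve\,\zeta),\label{clock}\\
y'=\ve R\zeta,\qquad\zeta=\gamma g-Qy,\label{yeq}
\end{gather}
where
\[
R(t)=a_2D_2-\mu b_2J,\qquad Q(t,s)=(a_1+\ve\chi)I+\tfrac s2b_1J,\qquad\gamma(t)=\ve^2(1-\chi).
\]
Here $a_1,b_1$ are the coefficients of $\Phi_1$ at $(x_1(t),y(t))$, $a_2,b_2$ are those of $\Phi_2$ at $(\xi_2(t),\sqrt\ve\,\zeta(t))$, and $\chi$ is evaluated at $|g+y(t)/\ve|^2$. These are continuous scalar functions of $t$, bounded by $1$, which we now regard as given. The matrix $R(t)$ is positive definite.

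\medskip
\emph{Continuity in $s$.} For $s\in\mathbb C$ consider the linear system
\begin{equation}\label{planar}
\partial_tY=\ve R(t)\big(\gamma(t)g-Q(t,s)Y\big)\qquad\text{in }\mathbb C^2 .
\end{equation}
Its period map has the form $Y\mapsto U(s)Y+w(s)$, with $U$ and $w$ entire. At $s=0$, $Q$ is a positive multiple of $I$, so non-zero solutions of the homogeneous system have strictly decreasing norm. Thus $\det(I-U(0))\ne0$, and $Z:=(I-U)^{-1}w$ is meromorphic.

By uniqueness for the linear equation \eqref{yeq} in $H$, $y(t)$ is obtained by solving \eqref{planar} for each $s$ with initial value $y(0)(s)$. Periodicity gives $y(0)(s)=Z(s)$ for a.e.\ $s\in(0,1)$. Since $y(0)$ is square integrable, $Z$ has no pole on $[0,1]$. So $Z=(Z_1,Z_2)$ is real and continuous on $[0,1]$, and the solution $Y(\cdot,s)$ of \eqref{planar} with $Y(0,s)=Z(s)$ is periodic for \emph{every} $s\in[0,1]$.

\medskip
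\emph{The amplitude is small.} If $\gamma\equiv0$, then $w=0$ and $y(0)=0$. But then $\gamma(0)=\ve^2$, a contradiction. Hence $\Gamma:=\int_0^{2\pi}\gamma\,dt>0$. At a time when $\gamma>0$ we have $|g+y/\ve|<2$, so $|y|<3\ve$. Gronwall's inequality in \eqref{yeq} gives $|y(t)|+|\zeta(t)|\le C\ve$ for all $t$.

\medskip
\emph{The clocks are close to $\sin t$.} Both equations in \eqref{clock} have the form $x'=F-\partial_r\Phi_i(x,\hat y)$ with $|\hat y|\le C\ve$. At a maximum point of $|x(t)-\sin t|$ we have $x'=\cos t$, that is, $\partial_r\Phi_i(x,\hat y)=\partial_r\Phi_i(\sin t,0)$. The bounds on $\Phi_i''$ give $|x-\sin t|\le C\ve$ at that point, and hence everywhere. Therefore $a_i=a_0(\sin t)+O(\ve)$ and $b_i=b_0(\sin t)+O(\ve)$. Since $a_0b_0$ is odd and $J^2=I$, we obtain, uniformly in $s\in[0,1]$,
\begin{equation}\label{avg}
\int_0^{2\pi}R(t)Q(t,s)\,dt=\kappa\operatorname{diag}(1-2s,\ 4\mu^2-2s)+O(\ve).
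\end{equation}

\medskip
\emph{The contradiction.} Gronwall's inequality gives $|Y(t,s)-Z(s)|\le C\ve(|Z(s)|+\Gamma)$ for $0\le t\le2\pi$. Integrating \eqref{planar} over a period, we get
\[
\int_0^{2\pi}RQY\,dt=\int_0^{2\pi}\gamma Rg\,dt=:(\Gamma_1,\Gamma_2),\qquad\Gamma_1\ge\Gamma/\sqrt2,\quad|\Gamma_2|\le\mu\Gamma .
\]
By \eqref{avg},
\[
|\kappa(1-2s)Z_1-\Gamma_1|+|\kappa(4\mu^2-2s)Z_2-\Gamma_2|\le C\ve(|Z|+\Gamma).
\]
For small $\ve$, the second term shows that $|Z_2|\le C(|Z_1|+\Gamma)$. The first then gives $\kappa(1-2s)Z_1\ge\Gamma/\sqrt2-C\ve(|Z_1|+\Gamma)$. Decreasing $\ve$ once more, we arrive at
\[
(1-2s)Z_1(s)+\tfrac12|Z_1(s)|>0\qquad\text{for all }s\in[0,1].
\]
So $Z_1$ never vanishes on $[0,1]$, whereas $Z_1(0)>0>Z_1(1)$. This contradicts its continuity. \qed

\section{Application}

Let $\Omega\subset\R^d$ be a non-empty bounded open set, $Q=\Omega\times(0,T)$ and $1<m<\infty$. Let $a$ be measurable with $0<a_1\le a(x)\le a_2$, and put $\Delta_m^au=\nabla\cdot(a|\nabla u|^{m-2}\nabla u)$. For a maximal monotone graph $\alpha=\partial j$ in $\R$, consider
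\begin{equation*}
\text{(DNP)}\quad
\begin{cases}
~\alpha(\partial_tu)-\Delta_m^au\ni f&\text{in }Q,\\
~u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u(\cdot,T).
\end{cases}
\end{equation*}
By a solution we mean a periodic $u\in L^\infty(0,T;W_0^{1,m}(\Omega))\cap W^{1,1}(0,T;L^1(\Omega))$ for which there is $\xi\in L^1(Q)$ with $\xi\in\alpha(\partial_tu)$ a.e.\ and $\xi-\Delta_m^au=f$ in the sense of distributions.

Let $\phi(u)=\frac1m\int_\Omega a|\nabla u|^m$ on $W_0^{1,m}(\Omega)$, and $\phi=+\infty$ elsewhere. On $V=L^p(\Omega)$, the relation $\eta\in\partial\phi(u)$ means that $u\in W_0^{1,m}(\Omega)\cap L^p(\Omega)$ and $\eta=-\Delta_m^au\in L^{p'}(\Omega)$. For $m<d$, the existence result of \cite{KOU} requires $p<m^*:=dm/(d-m)$. The optimal range includes the critical exponent, where compactness is lost.

\begin{theorem}\label{P1}
Let $1<p<\infty$, and assume that $c|s|^p-C\le\xi s$ and $|\xi|^{p'}\le C(|s|^p+1)$ for all $[s,\xi]\in\alpha$, with $c>0$. Then {\rm(DNP)} has a solution in $W^{1,p}(0,T;L^p(\Omega))$ for every $f\in L^{p'}(Q)$ if and only if $m\ge d$ or $p\le m^*$.
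\end{theorem}

\begin{proof}
Let $V=L^p(\Omega)$ and let $A$ be the subdifferential of $v\mapsto\int_\Omega j(v)$. Then (A.1) and \eqref{S} hold, and every $f\in L^{p'}(Q)$ is admissible. If $m\ge d$ or $p\le m^*$, Sobolev's inequality shows that $\phi$ is superlinear. To apply Theorem \ref{T1}, we check weak closedness by a truncation in the manner of Boccardo--Murat \cite{BoM}.

Let $[u_n,\eta_n]\in\partial\phi$, $u_n\wk u$ and $\eta_n\wk\eta$. Since $\phi(u_n)\le\la\eta_n,u_n\ra\le C$, we may assume that $u_n\wk u$ in $W_0^{1,m}(\Omega)$ and $u_n\to u$ a.e. Take $z\in D(\phi)$ and $k>0$ such that $\{|z-u|=k\}$ is a null set. Let $T_k$ be the truncation at levels $\pm k$, and put $E_n=\{|z-u_n|<k\}$, $E=\{|z-u|<k\}$. Testing $\eta_n\in\partial\phi(u_n)$ with $u_n+T_k(z-u_n)$ gives
\[
\frac1m\int_{E_n}a\big(|\nabla z|^m-|\nabla u_n|^m\big)\ge\int_\Omega\eta_nT_k(z-u_n).
\]
We have $T_k(z-u_n)\to T_k(z-u)$ in $L^p$, $1_{E_n}\to1_E$ a.e., and $1_{E_n}\nabla u_n\wk1_E\nabla u$ in $L^m$. So the same inequality holds with $E,u,\eta$ in place of $E_n,u_n,\eta_n$. Letting $k\to\infty$ gives $\phi(z)-\phi(u)\ge\la\eta,z-u\ra$. Thus (W) holds, and existence follows.

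Conversely, let $m<d$ and $p>m^*$. By scaling, $|z|_{L^p}$ is unbounded on $\{z\in C_c^\infty(\Omega);\ |\nabla z|_{L^m}\le1\}$. By the uniform boundedness principle, some $f\in L^{p'}(\Omega)$ does not belong to $W^{-1,m'}(\Omega)$. Suppose that $u\in W^{1,p}(0,T;L^p(\Omega))$ is a solution for this time-independent force, and take $\xi_0\in\alpha(0)$. Proposition \ref{chain} and periodicity give $\iint_Q(\xi-\xi_0)\partial_tu=0$. The integrand is non-negative, so it vanishes a.e. The growth conditions then force $\partial_tu$ and $\xi$ to be bounded. Hence $f=\xi(t)-\Delta_m^au(t)\in W^{-1,m'}(\Omega)$ for a.e.\ $t$, a contradiction.
\end{proof}

For bounded forces no relation between $\alpha$, $m$ and $d$ is needed. For example, $\alpha$ may grow exponentially or logarithmically.

\begin{theorem}\label{P2}
Assume that $D(\alpha)=R(\alpha)=\R$. Then for every $f\in L^\infty(Q)$, {\rm(DNP)} has a solution $u\in L^\infty(Q)$.
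\end{theorem}

\begin{proof}
Subtracting a constant from $\alpha$ and $f$, we may assume that $j\ge j(0)=0$. Both $j$ and $j^*$ are finite. Put
\[
j_n(s)=\min_{r\in\R}\Big\{j(r)+\frac n2(s-r)^2\Big\}+\frac{s^2}{2n}.
\]
Then $j_n'$ is Lipschitz continuous, $j_n'(0)=0$ and $j_n'(s)s\ge s^2/n$. Moreover $j_n\to j$ and $j_n^*\to j^*$ locally uniformly. By Young's inequality, for every $R$ there is $C_R$ independent of $n$ such that
\begin{equation}\label{unif}
j_n(s)\ge R|s|-C_R,\qquad j_n^*(s)\ge R|s|-C_R\qquad(s\in\R).
\end{equation}

\emph{An obstacle problem.} Let $M=|f|_{L^\infty(Q)}$, and let $w$ minimize $\phi(z)-M\int_\Omega z$ on $W_0^{1,m}(\Omega)$. Then $w\ge0$, and $w$ is bounded by Stampacchia's classical estimate. On $V=L^2(\Omega)$, let $\tilde\phi$ be $\phi$ plus the indicator function of $\{z;\ |z|\le w\text{ a.e.}\}$. It is superlinear and satisfies (C). Theorem \ref{T1} gives a periodic $u_n\in W^{1,2}(0,T;L^2(\Omega))$ with
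\[
\xi_n:=j_n'(\partial_tu_n)\in L^2(Q),\qquad\eta_n:=f-\xi_n\in\partial\tilde\phi(u_n).
\]
Almost everywhere on $\{|u_n|=w\}$ we have $\partial_tu_n=0$, and hence $|\eta_n|\le M$.

We claim that $\eta_n(t)\in\partial\phi(u_n(t))$ for a.e.\ $t$; the argument is of Lewy--Stampacchia type. Omit $n$ and $t$. For $z\in D(\phi)$ and $0<\delta<1$, put $y=u+\delta(z-u)$ and $\hat y=(-w)\vee(y\wedge w)$. Locality of $\phi$ and minimality of $w$ give
\[
\phi(y)-\phi(\hat y)=\phi(y\vee w)-\phi(w)+\phi(y\wedge(-w))-\phi(-w)\ge M\int_\Omega|y-\hat y| .
\]
Add $\phi(\hat y)-\phi(u)\ge\int_\Omega\eta(\hat y-u)$, and use convexity and the bound $|\eta|\le M$ on $\{|u|=w\}$. We get
\[
\phi(z)-\phi(u)\ge\frac{\phi(y)-\phi(u)}\delta\ge\int_\Omega\eta(z-u)-\int_{\{|u|<w\}}|\eta|\,\frac{|y-\hat y|}\delta .
\]
We have $|y-\hat y|\le\delta|z-u|$, and at each point of $\{|u|<w\}$, $y=\hat y$ for small $\delta$. So the last integral tends to $0$ as $\delta\to0$, which proves the claim.

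\emph{The limit $n\to\infty$.} By \eqref{energy},
\begin{equation}\label{pdeen}
\iint_Q\big(j_n(\partial_tu_n)+j_n^*(\xi_n)\big)=\iint_Q\xi_n\partial_tu_n\le\iint_Qf\partial_tu_n .
\end{equation}
By \eqref{unif}, these integrals are bounded, and $\{\partial_tu_n\}$ and $\{\xi_n\}$ are uniformly integrable. Since $|u_n|\le w$, we have $\int_0^T\phi(u_n)\le\iint_Q\eta_nu_n\le C$. By Proposition \ref{chain}, the total variation of $\phi(u_n(\cdot))$ is at most $\iint_Q(M|\partial_tu_n|+\xi_n\partial_tu_n)\le C$. So $\{u_n\}$ is bounded in $L^\infty(0,T;W_0^{1,m}(\Omega))$ and in $W^{1,1}(Q)$.

Along a subsequence, $u_n\to u$ a.e., while $\partial_tu_n\wk\partial_tu$ and $\xi_n\wk\xi$ in $L^1(Q)$. The limit $u$ is periodic and bounded, and belongs to $L^\infty(0,T;W_0^{1,m}(\Omega))$. By Egorov's theorem, $\iint_Q\eta_nu_n\to\iint_Q(f-\xi)u$. Therefore
\begin{equation}\label{vi}
\int_0^T\big(\phi(z)-\phi(u)\big)\,dt\ge\iint_Q(f-\xi)(z-u)
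\end{equation}
for all $z\in L^m(0,T;W_0^{1,m}(\Omega))\cap L^\infty(Q)$. This yields $\xi-\Delta_m^au=f$.

It remains to show that $\xi\in\alpha(\partial_tu)$. For $\theta_1,\theta_2\in L^\infty(Q)$, the first integrand in \eqref{pdeen} is at least $\theta_1\partial_tu_n-j_n^*(\theta_1)+\theta_2\xi_n-j_n(\theta_2)$. Passing to the limit and taking the supremum over $\theta_1,\theta_2$, we get
\[
\iint_Q\big(j(\partial_tu)+j^*(\xi)\big)\le\iint_Qf\partial_tu .
\]
Extend $u$ periodically and put $v^h=(u(\cdot,\cdot+h)-u)/h$. The choice $z=u(\cdot,\cdot+h)$ in \eqref{vi} gives $\iint_Qfv^h\le\iint_Q\xi v^h$. Jensen's inequality gives $\iint_Qj(v^h)\le\iint_Qj(\partial_tu)$. Consequently
\[
0\le\iint_Q\big(j(v^h)+j^*(\xi)-\xi v^h\big)\le\iint_Qf(\partial_tu-v^h)\to0\qquad(h\downarrow0).
\]
By Fatou's lemma, $j(\partial_tu)+j^*(\xi)=\xi\partial_tu$ a.e., that is, $\xi\in\alpha(\partial_tu)$.
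\end{proof}

\appendix
\section{Appendix}

\begin{proof}[\sc Proof of Proposition \ref{bite} (b)]
Fix $j$. By the de la Vall\'ee-Poussin criterion, there is a continuous $\Theta\ge0$ with $\Theta(r)/r\to\infty$ as $r\to\infty$ and $\sup_n\int_{G_j}\Theta(|z_n|)<\infty$. By Mazur's lemma, there are finite convex combinations $\sum_{k\ge n}\lambda_{nk}z_k$ that converge to $z$ a.e.\ on $G_j$. By Fatou's lemma,
\[
M(t):=\liminf_{n\to\infty}\sum_{k\ge n}\lambda_{nk}\Theta(|z_k(t)|)<\infty\qquad\text{for a.e. }t\in G_j .
\]
Fix $t$ with both properties. Then $\{z_k(t)\}$ has a bounded subsequence, so $\Lambda(t)\ne\varnothing$.

Let $\ell\in E^*$ be such that $c:=\sup_{\Lambda(t)}\ell<\infty$, and let $\delta>0$. For all large $k$,
\[
\ell(z_k(t))\le c+\delta+\delta\,\Theta(|z_k(t)|).
\]
Indeed, a subsequence violating this inequality would be bounded, by the superlinearity of $\Theta$. It would then have a weak cluster point in $\Lambda(t)$ at which $\ell\ge c+\delta$. Taking convex combinations, we get $\ell(z(t))\le c+\delta(1+M(t))$, and hence $\ell(z(t))\le c$. The Hahn--Banach theorem completes the proof.
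\end{proof}

\end{document}
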